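\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
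\newcommand{\cV}{\mathcal{V}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sD}{\mathsf{D}}

\title{Sharp Interface Limit for a Navier--Stokes/Allen--Cahn System with Moving Contact Points and Different Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Navier--Stokes/Allen--Cahn system in a bounded planar domain, with the no-slip condition and a wall energy, when the interface meets the boundary. The contact angle and the viscosity ratio are arbitrary, and the volumes of the phases may or may not be conserved. We prove convergence with rate $\eps^{1/2}$ to a two-phase Navier--Stokes system coupled to a convective curvature flow with Young's law, for as long as this system has a strong solution. We also construct strong solutions locally in time. Their stress is allowed to be unbounded at the moving contact points. The proof uses two ingredients. All singular exponents of the two-phase Stokes system at a contact point exceed $1/2$. Moreover, the limit velocity can be shifted along the wall so that its singularities follow the diffuse interface.
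\end{abstract}

\section{Introduction and Main Result}

Two immiscible fluids can be modelled with a sharp interface, on which jump conditions are imposed. They can also be modelled with a diffuse interface of small thickness $\eps>0$, across which an order parameter changes continuously. The two descriptions differ most where the interface meets a solid wall. Suppose that a sharp interface is transported by a fluid that sticks to the wall. Then the contact line can move only at the cost of infinite dissipation, which is the paradox of Huh and Scriven \cite{HS}. A diffuse interface can move relative to the fluid, so that the no-slip condition is compatible with a moving contact line \cite{Se,J,YZF}. This is one of the main reasons for using diffuse interface models. However, to our knowledge, all error estimates for their sharp interface limit in the presence of a flow assume that the interface stays away from the wall. Our aim is to remove this assumption.

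Let $\Om\subset\R^2$ be a bounded smooth domain with exterior normal $\bN$, and let $\theta\in(0,\pi)$. We consider the Navier--Stokes/Allen--Cahn system
\begin{alignat}{2}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps)&\quad&\text{in }\Om\times(0,T_0),\label{NSAC1}\\
\Div\ve_\eps&=0&&\text{in }\Om\times(0,T_0),\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=-\eps^{-1}\mu_\eps&&\text{in }\Om\times(0,T_0),\label{NSAC3}\\
\mu_\eps&=-\eps\Delta c_\eps+\tfrac1\eps f'(c_\eps)-\lambda_\eps\psi'(c_\eps)&&\text{in }\Om\times(0,T_0),\\
\ve_\eps=0,\qquad \eps\p_\bN c_\eps&=\cos\theta\,\psi'(c_\eps)&&\text{on }\p\Om\times(0,T_0).\label{NSAC5}
\end{alignat}
Here $D\ve$ is the symmetric gradient, and $\nu\colon[-1,1]\to(0,\infty)$ is Lipschitz. The potential $f$ is smooth, with $f(\pm1)=f'(\pm1)=0$, $f''(\pm1)>0$ and $f>0$ on $(-1,1)$. We set
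\[
\psi(c)=\int_{-1}^c\sqrt{2f},\qquad \sigma=\psi(1),\qquad \nu^\pm=\nu(\pm1),\qquad \psi_\eps=\psi(c_\eps).
\]
The boundary condition comes from the wall energy $-\cos\theta\int_{\p\Om}\psi_\eps$. For the quartic potential this is the cubic wall energy used in \cite{J,YZF}. We treat two cases together.
\begin{itemize}
\item[(N)] $\lambda_\eps=0$. These are the equations of Liu and Shen \cite{LS}, whose sharp interface limit was studied by Abels and Fei \cite{AF}.
\item[(C)] $\lambda_\eps=\lambda_\eps(t)$ is such that $\int_\Om\psi_\eps\,dx$ is constant, as in \cite{BB}. This case describes, for example, a drop of fixed volume spreading on the wall.
\end{itemize}

In the limit, $\Om$ is divided into two domains $\Om^\pm(t)$ by an embedded arc $\Gamma_t$ whose endpoints lie on $\p\Om$. The limit system is
\begin{alignat}{2}
\p_t\ve_0+\ve_0\cdot\nabla\ve_0-\nu^\pm\Delta\ve_0+\nabla p_0=0,\qquad\Div\ve_0&=0&\quad&\text{in }\Om^\pm(t),\label{L1}\\
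\llbracket\ve_0\rrbracket=0,\qquad\llbracket2\nu^\pm D\ve_0-p_0I\rrbracket\no&=-\sigma\kappa\no&&\text{on }\Gamma_t,\\
V&=\no\cdot\ve_0+\kappa-\lambda_0&&\text{on }\Gamma_t,\label{L3}\\
\no\cdot\bN&=\cos\theta&&\text{on }\p\Gamma_t,\label{L4}\\
\ve_0&=0&&\text{on }\p\Om.\label{L5}
\end{alignat}
The unit normal $\no$ points into $\Om^+(t)$. The normal velocity $V$, the curvature $\kappa$ and the jump $\llbracket\cdot\rrbracket$ are taken with respect to $\no$. We have $\lambda_0=0$ in case (N), and $\lambda_0(t)$ is the mean value of $\kappa$ in case (C). Equation \eqref{L4} is Young's law: $\theta$ is the contact angle measured in $\Om^+(t)$.

We recall what is known for interfaces without boundary contact. Abels and Liu \cite{AL} proved convergence for a Stokes/Allen--Cahn system. Abels and Fei \cite{AF} treated the Navier--Stokes equations with different viscosities in two dimensions. Their result was extended to three dimensions in \cite{AFLM} and to a mass-conserving model in \cite{AMu}. These proofs use asymptotic expansions of high order and need a limit solution that is smooth in each phase. For equal viscosities, Hensel and Liu \cite{HL} obtained convergence by the relative energy method of Fischer, Laux and Simon \cite{FLS}. Vanishing mobilities are considered in \cite{AFeM,AFiM}. Global convergence to a Brakke-type flow on the two-dimensional torus was shown by Liu and Tonegawa \cite{LT}.

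With boundary contact but without a fluid, convergence of the Allen--Cahn equation is known for angles close to $\pi/2$ by Abels and Moser \cite{AMo}, and for all angles by Hensel and Moser \cite{HMo}. For Navier--Stokes/Cahn--Hilliard systems with Neumann conditions there are convergence results along subsequences to varifold solutions, without rates, see \cite{ALe}. On the level of sharp interfaces, Hensel and Marveggio \cite{HMa} proved weak-strong uniqueness for a right contact angle, equal viscosities and a slip condition.

We write $\chi(\cdot,t)$ for the characteristic function of $\Om^+(t)$ and $d=\dist(\cdot,\Gamma_t)$. Let $\tilde\no(\cdot,t)$ be an extension of $\no$ to $\overline\Om$ that is Lipschitz uniformly in $t$. Let $\no_\eps=\nabla c_\eps/|\nabla c_\eps|$, with any unit vector where $\nabla c_\eps=0$. We measure the error by
\begin{equation}\label{defE}
\cE_\eps(t)=\int_\Om|\ve_\eps-\ve_0|^2+\Big(\sqrt\eps|\nabla c_\eps|-\frac{\psi'(c_\eps)}{\sqrt\eps}\Big)^2+\big(|\no_\eps-\tilde\no|^2+d^2\big)|\nabla\psi_\eps|+|\psi_\eps-\sigma\chi|\,d\ dx .
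\end{equation}
Weak and strong solutions are defined in Section~\ref{sec:spaces}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\pi)$ and $\nu^\pm>0$ be arbitrary, and consider case (N) or (C). Let $(\ve_0,p_0,\Gamma)$ be a strong solution of \eqref{L1}--\eqref{L5} on $[0,T_0]$. Then there are $C,\eps_0>0$ with the following property. Every weak solution of \eqref{NSAC1}--\eqref{NSAC5} with $\omega_\eps:=\cE_\eps(0)+\eps\le\eps_0$ satisfies
\begin{align}
\sup_{0\le t\le T_0}\cE_\eps(t)&\le C\omega_\eps,\label{main1}\\
\sup_{0\le t\le T_0}\Big(\|\ve_\eps-\ve_0\|_{L^2(\Om)}+\|\psi_\eps-\sigma\chi\|_{L^1(\Om)}+\|\psi_\eps-\sigma\chi\|_{L^1(\p\Om)}\Big)&\le C\omega_\eps^{1/2},\label{main2}\\
\|\ve_\eps-\ve_0\|_{L^2(0,T_0;H^1(\Om))}&\le C\omega_\eps^{1/4}.\label{main3}
\end{align}
\end{thm}

The term on $\p\Om$ in \eqref{main2} is the error in the wetted part of the wall, and so it locates the contact points. The strong solutions required in Theorem~\ref{thm:main} exist for all angles and viscosities. Let $\cV=\{\ve\in H^1_0(\Om)^2:\Div\ve=0\}$, and let $\nu_0=\nu^\pm$ in $\Om^\pm(t)$.

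\begin{thm}\label{thm:ex}
Let $\theta\in(0,\pi)$ and $\nu^\pm>0$. Let $\Gamma_0$ be an embedded arc of class $H^3$ that meets $\p\Om$ exactly at its endpoints, divides $\Om$ into $\Om^\pm(0)$, and satisfies \eqref{L4}. Let $\ve_{0,0}\in\cV$ satisfy, for some $\mathbf g_0\in L^2(\Om)^2$, the compatibility condition
\begin{equation}\label{compat}
\int_\Om2\nu_0D\ve_{0,0}:D\bphi\,dx=\int_\Om\mathbf g_0\cdot\bphi\,dx+\sigma\int_{\Gamma_0}\kappa\,\no\cdot\bphi\,d\mathcal H^1\qquad\text{for all }\bphi\in\cV.
\end{equation}
Then, in both cases (N) and (C), the system \eqref{L1}--\eqref{L5} has a strong solution with initial data $(\ve_{0,0},\Gamma_0)$ on some interval $[0,T_0]$, $T_0>0$.
\end{thm}

\begin{rem}
Let $\theta_0$ be the optimal profile, that is, $\theta_0'=\psi'(\theta_0)$ and $\theta_0(0)=0$. Let $\tilde d$ be a Lipschitz function with $\pm\tilde d\ge c_0d$ in $\Om^\pm(0)$, $c_0>0$, which near $\Gamma_0$ is the signed distance to a $C^2$-prolongation of $\Gamma_0$. Then the data $c_\eps(0)=\theta_0(\tilde d/\eps)$ and $\ve_\eps(0)=\ve_0(0)$ satisfy $\cE_\eps(0)\le C\eps^2$. For them the rate in \eqref{main2} is $\eps^{1/2}$. Since the same weak solutions converge to every strong solution with the given data, strong solutions are unique.
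\end{rem}

\begin{rem}
Since $\ve_0=0$ on the wall, the contact points move with speed $|\kappa-\lambda_0|/\sin\theta$. The dissipation is finite, but one cannot expect $\nabla\ve_0$ to be bounded. For instance, if $\theta=\pi/2$ and the viscosity ratio tends to infinity, the more viscous phase formally fills a wedge with one clamped and one free side. The leading exponent $\alpha$ of such a wedge solves $\cos(\pi\alpha/2)=\alpha$, see \cite{W}, so that $|\nabla\ve_0|$ behaves like the power $-0.405$ of the distance to the vertex. This observation is only a motivation and is not used below.
\end{rem}

\begin{rem}
Our results are restricted to two dimensions, to a constant mobility and to the wall energy above. We do not claim that the rates are optimal.
\end{rem}

Compared with \cite{AF,AFLM}, the basic difficulty is that there is no smooth solution to expand around. We therefore use a relative energy as in \cite{FLS,HL}, with the boundary conditions for the auxiliary vector fields found in \cite{HMo}. For different viscosities, $\ve_\eps$ cannot be compared with $\ve_0$ directly. If the interface is displaced by $h$, the viscous error is of order $|h|$, whereas the relative energy is of order $h^2$. For sharp interfaces without boundary, Fischer and Hensel \cite{FH} resolved this problem by adding a compensating field built from a mollified height function. We take over this idea in a nonlinear form, because the singular point has to be moved as well. We compose $\ve_0$ with a map that slides along the wall and takes the diffuse interface to $\Gamma_t$. The height is mollified on the scale of the relative energy itself, and not of its square root. All errors then close, provided that $\nabla\ve_0$ and $p_0$ are square integrable along curves that run into the contact point. This requires singular exponents strictly larger than $1/2$, which we prove for all $\theta$ and $\nu^\pm$.

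Section~\ref{sec:prelim} contains the coordinates, the notions of solution and the analysis of the Stokes system at a contact point. The comparison fields are constructed in Section~\ref{sec:constr}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Theorem~\ref{thm:ex} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c_0$ denote large and small positive constants, and $a\simeq b$ means $c_0a\le b\le Ca$. We write $\|\cdot\|_q$ for $L^q$-norms. Integrals without a domain are taken over $\Om$.

\subsection{Coordinates}

An \emph{adapted chart} is a smooth diffeomorphism $X$ from $[0,1]\times[-3\delta,3\delta]$ onto a subset of $\overline\Om$, with inverse $(s,r)$, such that
\begin{itemize}
\item $X(s,r)\in\p\Om$ if and only if $s\in\{0,1\}$;
\item $\nabla r\cdot\bN=\cos\theta\,|\nabla r|$ at these points.
\end{itemize}
The vector field $\bY=\p_rX$ is tangent to $\p\Om$. For $\gamma\in C^1([0,1])$ with $|\gamma|<\delta$ we put $\Gamma[\gamma]=\{r=\gamma(s)\}$, with $\Om^+$ on the side $r>\gamma$. Since $\nabla s$ is normal to the wall, \eqref{L4} is equivalent to
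\begin{equation}\label{neumann}
\p_s\gamma(0)=\p_s\gamma(1)=0.
\end{equation}
Every embedded $C^1$-arc that satisfies \eqref{L4} has this form. To see this, one flows a smooth approximation of the arc along a transversal vector field tangent to $\p\Om$, and then tilts the coordinate lines near $s=0,1$.

We define
\[
y=r-\gamma(s),\qquad\cT=\{|y|<2\delta\},\qquad\hat\no=\frac{\nabla y}{|\nabla y|},
\]
and regard functions on $\cT$ as functions of $(s,y)$. Then $\p_y=\bY\cdot\nabla$, the derivative $\p_s$ is taken in a direction orthogonal to $\hat\no$, and $\bY\cdot\hat\no=|\nabla y|^{-1}\ge c_0$. Moreover $|y|\simeq d$ in $\cT$. We denote by $\rho$ the distance to the two contact points.

A function $\phi$ on $[0,1]$ is extended evenly and $2$-periodically. We write $\phi_\ell=\varrho_\ell*\phi$, where $\varrho_\ell$ is an even standard mollifier supported in $[-\ell,\ell]$.

\subsection{Function Spaces and Notions of Solution}\label{sec:spaces}

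A \emph{weak solution} of \eqref{NSAC1}--\eqref{NSAC5} consists of
\[
\ve_\eps\in C([0,T_0];L^2)\cap L^2(0,T_0;\cV),\qquad c_\eps\in H^1(0,T_0;L^2)\cap L^2(0,T_0;H^2),\qquad\lambda_\eps\in L^2(0,T_0),
\]
with $|c_\eps|\le1$, such that \eqref{NSAC1} holds in $\cV'$ and the other equations hold almost everywhere. Such solutions are obtained by the usual Galerkin scheme for the velocity, together with the maximum principle for $c_\eps$. In two dimensions they satisfy $c_\eps\in C([0,T_0];H^1)$ and $\p_t\ve_\eps\in L^2(0,T_0;\cV')$. Up to a gradient, the right-hand side of \eqref{NSAC1} equals $\mu_\eps\nabla c_\eps$. In case (C) we have $\int\mu_\eps\psi'(c_\eps)=0$. With $e_\eps=\frac\eps2|\nabla c_\eps|^2+\frac1\eps f(c_\eps)$, the chain rule for semiconvex functionals \cite[Lemme 3.3]{Br} gives in both cases
\begin{equation}\label{chain}
\frac d{dt}\Big(\int e_\eps-\cos\theta\int_{\p\Om}\psi_\eps\Big)=\int\mu_\eps\,\p_tc_\eps .
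\end{equation}

\begin{defn}\label{def:strong}
We call $(\ve_0,p_0,\Gamma)$ a \emph{strong solution} on $[0,T_0]$ if the following holds.
\begin{enumerate}
\item The interval $[0,T_0]$ is a finite union of compact intervals $I$. On each of them $\Gamma_t=\Gamma[\gamma(t)]$ in a fixed adapted chart, where $\gamma\in L^\infty(I;H^3(0,1))\cap H^1(I;H^2(0,1))$ satisfies \eqref{neumann}.
\item We have $\ve_0\in L^\infty(0,T_0;\cV)\cap W^{1,\infty}(0,T_0;L^2)$, $p_0\in L^\infty(0,T_0;L^2)$, and
\begin{equation}\label{weighted}
\operatorname*{ess\,sup}_{t}\sum_\pm\int_{\Om^\pm(t)}\rho\,\big(|\nabla^2\ve_0|^2+|\nabla p_0|^2\big)\,dx<\infty .
\end{equation}
\item For almost every $t$, equation \eqref{L3} holds. Moreover, with $\Sigma_0=2\nu_0D\ve_0-p_0I$,
\begin{equation}\label{weakL}
\int(\p_t\ve_0+\ve_0\cdot\nabla\ve_0)\cdot\bphi+\Sigma_0:\nabla\bphi=\sigma\int_{\Gamma_t}\kappa\,\no\cdot\bphi\qquad\text{for all }\bphi\in H^1_0(\Om)^2.
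\end{equation}
\end{enumerate}
\end{defn}

We will use the norms
\[
\|g\|_{2,\infty}^2=\int_0^1\sup_{|y|<2\delta}|g|^2\,ds,\qquad\|g\|_{\infty,2}^2=\sup_s\int_{-2\delta}^{2\delta}|g|^2\,dy,\qquad\|g\|_*=\|g\|_{2,\infty}+\|g\|_{L^4(\Om\setminus\cT)},
\]
where all suprema are essential suprema. They are all bounded by $C\|g\|_{H^1(\Om)}$.

\begin{lem}\label{lem:mixed}
If $g\in L^2(\Om)$ and $\rho^{1/2}\nabla g\in L^2(\Om^\pm)$, then $\|g\|_{2,\infty}+\|g\|_{\infty,2}+\|g\|_4$ is bounded in terms of these norms.
\end{lem}
\begin{proof}
Hardy's inequality along the rays from a contact point gives $\rho^{-1/2}g\in L^2$. Since $|\nabla g^2|\le\rho^{-1}g^2+\rho|\nabla g|^2$, we have $g^2\in W^{1,1}(\Om^\pm)$. Now integrate in $y$, integrate in $s$, and use $W^{1,1}\hookrightarrow L^2$, respectively.
\end{proof}

In particular, a strong solution satisfies for almost all $t$
\begin{equation}\label{regv}
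\|g\|_{2,\infty}+\|g\|_{\infty,2}+\|g\|_4\le C\quad\text{for }g=\nabla\ve_0,\ p_0,\qquad\|\ve_0\|_{C^{1/2}(\overline\Om)}\le C.
\end{equation}

\subsection{The Stokes System near a Contact Point}

This subsection shows why \eqref{weighted} is the right class. We fix $t$ and consider $\ve\in\cV$ with
\begin{equation}\label{stat}
\int2\nu_0D\ve:D\bphi=\int\mathbf g\cdot\bphi+\int_{\Gamma[\gamma]}\mathbf q\cdot\bphi\qquad\text{for all }\bphi\in\cV.
\end{equation}
We put $G=\|\mathbf g\|_2+\|\mathbf q\|_\infty+\|\mathbf q\|_{H^{1/2}}$, and we extend $\ve$ by zero.

Let $B_r$ be a small ball centred at a contact point. If $\bphi$ is supported in $B_r$, the right-hand side of \eqref{stat} is at most $CGr\|\nabla\bphi\|_2$. Write $\ve=\nabla^\perp\Psi$ in $B_r$, with $\Psi=0$ outside $\Om$. Testing with $\nabla^\perp(\eta^4\Psi)$, where $\eta$ is a cut-off function, gives the Caccioppoli inequality
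\begin{equation}\label{cacc}
\|\nabla\ve\|_{L^2(B_{r/2})}\le Cr^{-1}\|\ve\|_{L^2(B_r)}+CGr.
\end{equation}

Away from the contact points we use the standard local $H^2$-estimates in each phase, both at the wall and at the interface, cf.\ \cite{Ga,PS}. They follow by flattening and taking tangential difference quotients, for which a $C^2$-interface and $\mathbf q\in H^{1/2}$ suffice. For a straight interface and zero data, the solution is smooth in each phase up to the wall and up to the interface.

For the model problem let $\mathbb H$ be a half-plane with $0\in\p\mathbb H$. Let $L$ be a ray from $0$ that divides $\mathbb H$ into sectors $S^\pm$ with openings $\theta$ and $\pi-\theta$. Let $\nu_0=\nu^\pm$ in $S^\pm$ and $B_r^+=B_r\cap\mathbb H$. We denote by $\mathcal S$ the space of complex-valued, divergence-free $\ve\in H^1(B_1^+)^2$ that vanish on $\p\mathbb H$ and satisfy $\int\nu_0D\ve:D\bphi=0$ for all divergence-free $\bphi\in H^1_0(B_1^+)^2$. It is a Hilbert space with norm $\|\nabla\ve\|_{L^2(B_1^+)}$.

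\begin{lem}\label{lem:wedge}
There are $\alpha>\frac12$ and $C>0$, depending on $\theta$ and $\nu^\pm$, such that
\[
\|\nabla\ve\|_{L^2(B_r^+)}\le Cr^\alpha\|\nabla\ve\|_{L^2(B_1^+)}\qquad\text{for all }\ve\in\mathcal S,\ 0<r\le1.
\]
\end{lem}

The first step of the proof is a discrete form of Kondrat'ev's reduction to homogeneous solutions \cite{Ko}. The second is a Rellich-type estimate, cf.\ \cite{EFV}, which we derive by translations in the spirit of Savar\'e \cite{Sa}. The third step excludes the borderline case.

\begin{proof}
If $\nu^+=\nu^-$, then $\ve$ is smooth up to the origin and $\alpha=1$ works. By symmetry we may assume $\nu^+>\nu^-$.

\emph{Step 1.} The operator $(K\ve)(x)=\ve(x/2)$ acts on $\mathcal S$, and it is compact by \eqref{cacc}. The norm of $K^n\ve$ is $\|\nabla\ve\|_{L^2(B^+_{2^{-n}})}$. By the spectral radius formula it suffices to show that $K$ has no eigenvalue $m$ with $|m|\ge2^{-1/2}$.

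Suppose that $K\ve=m\ve$ with such an $m$ and $\ve\ne0$. Then $|m|<1$, because $K^n\ve\to0$. Hence $\ve(x)\to0$ as $x\to0$. Let $D\ve^\pm$ be the traces of $D\ve$ on $L$ from $S^\pm$. When $n$ is replaced by $n+1$, the integral of $|D\ve^+|^2$ over $L\cap(B_{2^{-n}}\setminus B_{2^{-n-1}})$ is multiplied by $2|m|^2\ge1$.

\emph{Step 2.} We show that $D\ve^+\in L^2(L\cap B_{1/4})$ for every real $\ve\in\mathcal S$. Let $\Psi$ be the stream function of $\ve$ that vanishes on $\p\mathbb H$, and let $p$ be the pressure. Let $\eta\in C_0^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$, and put $\mathbf u=\nabla^\perp(\eta\Psi)$. Write $a(\mathbf u,\bphi)=\int_{\mathbb H}2\nu_0D\mathbf u:D\bphi$.

The tensor $2\nu_0D\mathbf u-\eta pI$ is divergence-free in $B_{1/4}^+$ and piecewise smooth away from the origin. So, on divergence-free fields that vanish on $\p\mathbb H$, the functional $a(\mathbf u,\cdot)$ is given by a finite measure supported in $\{\frac14\le|x|\le\frac12\}$. Near this set $\mathbf u$ is Lipschitz.

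Let $\boldsymbol\tau$ be the unit vector along $\p\mathbb H\cap\p S^+$ that points away from $0$. For small $\tau>0$ put $\mathbf u_\tau=\mathbf u(\cdot+\tau\boldsymbol\tau)$. This field is divergence-free and vanishes on $\p\mathbb H$. Hence $|a(\mathbf u,\mathbf u_\tau-\mathbf u)|\le C\tau$. Let $S_\tau\subset S^+$ be the strip between $L$ and $L+\tau\boldsymbol\tau$. Then
\[
2(\nu^+-\nu^-)\int_{S_\tau}|D\mathbf u|^2=a(\mathbf u,\mathbf u)-a(\mathbf u_\tau,\mathbf u_\tau)=-a(\mathbf u_\tau-\mathbf u,\mathbf u_\tau-\mathbf u)-2a(\mathbf u,\mathbf u_\tau-\mathbf u)\le C\tau .
\]
We divide by $\tau$ and apply Fatou's lemma, which proves the claim.

\emph{Step 3.} By Steps 1 and 2, the real and imaginary parts of the eigenfunction satisfy $D\ve^+=0$ on $L$. From now on $\ve$ denotes one of them. Rotate so that $L$ is the positive real axis, and put $z=x_1+ix_2$. In $S^+\cap B_1$ we use Goursat's representation
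\[
v_1+iv_2=-\phi+z\overline{\phi'}+\overline{\phi_1}.
\]
The functions $\phi,\phi_1$ are holomorphic and smooth up to the two open edges. The condition $D\ve=0$ means $\p_{\bar z}(v_1+iv_2)=0$, that is, $\bar z\phi''+\phi_1'=0$. Thus $z\phi''+\phi_1'$ vanishes on $L$, and hence identically. So $\phi_1=\phi-z\phi'+A$ with a constant $A$, and
\[
v_1=2x_2\operatorname{Im}\phi'+\operatorname{Re}A,\qquad v_2=-2\operatorname{Im}\phi+2x_2\operatorname{Re}\phi'-\operatorname{Im}A.
\]
Letting $z\to0$ along $L$ gives $\operatorname{Re}A=0$.

The other edge is a ray $z=\tau e^{i\beta}$ with $\sin\beta\ne0$, and $\ve=0$ on it. From $v_1=0$ we see that $\phi'$ is real there. Therefore $\frac d{d\tau}\operatorname{Im}\phi=\phi'\sin\beta$, and differentiating $v_2=0$ gives $2x_2\frac d{d\tau}\phi'=0$. So $\phi'$ is a real constant on the edge, and hence in the sector. Consequently $\ve$ is constant in $S^+$, and so it is zero there.

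Now $\ve=0$ on $L$. Together with $\Div\ve=0$ and the continuity of the tangential stress, this gives $D\ve^-=0$ on $L$. The same argument shows that $\ve=0$ in $S^-$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:reg}
Let $\gamma\in C^2([0,1])$ satisfy \eqref{neumann}. Let $\ve$ solve \eqref{stat}, with associated pressure $p$ of mean zero. Then
\[
\|\nabla\ve\|_2+\|p\|_2+\sum_\pm\big\|\rho^{1/2}(\nabla^2\ve,\nabla p)\big\|_{L^2(\Om^\pm)}\le CG,
\]
where $C$ depends on $\gamma$ only through a bound for $\|\gamma\|_{C^2}$.
\end{prop}
\begin{proof}
The first two terms are bounded by the energy estimate. Let $x_0$ be a contact point and $N(r)=\|\nabla\ve\|_{L^2(B_r(x_0))}$. Fix $\alpha'$ with $\frac12<\alpha'<\min\{\alpha,1\}$. We claim that there are $\tau\in(0,\frac12)$, $r_0>0$ and $C>0$ with
\begin{equation}\label{decay}
N(\tau r)\le\tau^{\alpha'}N(r)+CGr\qquad\text{for }r\le r_0.
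\end{equation}
If this fails for a given $\tau$, there are solutions $\ve_j$ and radii $r_j\to0$ with
\[
N_j(\tau r_j)>\tau^{\alpha'}N_j(r_j)+jG_jr_j .
\]
Consider $\ve_j(x_{0,j}+r_j\,\cdot)/N_j(r_j)$. Along a subsequence these functions converge weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. Up to an orthogonal transformation, the limit $\ve_\infty$ lies in the unit ball of $\mathcal S$. By \eqref{cacc}, Poincar\'e's inequality and Lemma~\ref{lem:wedge},
\[
\tau^{\alpha'}\le C\tau^{-1}\|\ve_\infty\|_{L^2(B_{2\tau})}\le C\tau^\alpha,
\]
with $C$ independent of $\tau$. This is false for small $\tau$, so \eqref{decay} holds.

Iterating \eqref{decay} gives $N(r)\le CGr^{\alpha'}$. On $A_r=\{r<|x-x_0|<2r\}$, the rescaled local $H^2$-estimates yield
\[
r\,\|(\nabla^2\ve,\nabla p)\|_{L^2(A_r\cap\Om^\pm)}\le C\big(N(4r)+Gr\big)\le CGr^{\alpha'}.
\]
So $A_r$ contributes at most $CG^2r^{2\alpha'-1}$ to the weighted integral. This is summable over dyadic $r$.
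\end{proof}

\section{Construction of the Comparison Fields}\label{sec:constr}

We fix a strong solution, one of the intervals $I$ of Definition~\ref{def:strong}, and a weak solution. We write $c=c_\eps$, $\psi'=\psi'(c_\eps)$ and
\[
\Lambda(t)=1+\|\p_t\gamma(t)\|_{H^2(0,1)},\qquad\text{so that }\Lambda\in L^2(I).
\]
Constants may depend on the strong solution. They do not depend on $t$, on $\eps$, on the weak solution, or on the scale $\ell$ introduced below.

We fix three smooth functions of $y$.
\begin{itemize}
\item $\zeta$ takes values in $[0,1]$, is supported in $(-2\delta,2\delta)$, and equals $1$ on $[-\delta,\delta]$.
\item $\eta$ takes values in $[0,1]$, is supported in $(-\delta,\delta)$, and $1-\eta\simeq y^2$ in $\cT$.
\item $\vartheta$ is odd and nondecreasing, equals $y$ near $0$, and is constant for $y\ge\delta$.
\end{itemize}
They are extended by constants to the parts of $\Om^\pm(t)$ outside $\cT$. Thus $|\vartheta|\simeq d$.

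\subsection{The Relative Energy}

Let $\tilde\bN$ be a smooth extension of $\bN$ with $|\tilde\bN|\le1$, and put
\[
\xi=\eta\,\hat\no+(1-\eta)\cos\theta\,\tilde\bN,\qquad k=\Div\xi .
\]
We use \eqref{neumann}, $|\cos\theta|<1$ and $\gamma\in L^\infty(I;H^3)$ to obtain
\begin{equation}\label{xi}
\begin{gathered}
\xi\cdot\bN=\cos\theta\ \text{ on }\p\Om,\qquad\xi=\no\ \text{ and }\ k=-\kappa\ \text{ on }\Gamma_t,\qquad1-|\xi|^2\simeq d^2,\\
\|\nabla\xi\|_\infty+\|\p_yk\|_{L^\infty(\cT)}+\|\nabla k\|_*\le C,\qquad\|\p_t\xi\|_\infty\le C\Lambda .
\end{gathered}
\end{equation}
We define
\begin{gather*}
\fe=e_\eps-\xi\cdot\nabla\psi_\eps=\frac12\Big(\sqrt\eps|\nabla c|-\frac{\psi'}{\sqrt\eps}\Big)^2+\frac12\big(|\no_\eps-\xi|^2+1-|\xi|^2\big)|\nabla\psi_\eps|,\\
\cG(t)=\int\fe+\int(\sigma\chi-\psi_\eps)\vartheta .
\end{gather*}
Both integrands in $\cG$ are nonnegative, and $\cG$ is continuous in $t$. Note that $e_\eps=\frac12(\sqrt\eps|\nabla c|-\psi'/\sqrt\eps)^2+|\nabla\psi_\eps|$ and $|\xi-\tilde\no|\le Cd$. Hence
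\begin{equation}\label{coerc}
\big(|\no_\eps-\xi|^2+d^2\big)e_\eps\le C\fe,\qquad\cE_\eps\simeq\|\ve_\eps-\ve_0\|_2^2+\cG.
\end{equation}

Until the end of Section~\ref{sec:relen} we work on a subinterval $I'\subset I$, with a constant $\ell$ such that
\begin{equation}\label{boot}
\eps\le\ell\le\ell_0,\qquad\cG(t)\le\ell\quad\text{for all }t\in I'.
\end{equation}
Here $\ell_0>0$ is a sufficiently small constant.

\subsection{The Height Function}

The height of the diffuse interface above $\Gamma_t$ is
\[
h(s,t)=-\frac1\sigma\int_{-2\delta}^{2\delta}\zeta(y)\,(\psi_\eps-\sigma\chi)\,dy,
\]
and $h_\ell$ is its mollification in $s$. Let $\Gamma^\ell=\{y=h_\ell(s)\}$, with unit normal $\no^\ell$ pointing towards increasing $y$. Let $\chi^\ell$ be the characteristic function of $\{y>h_\ell\}$ in $\cT$, and $\chi^\ell=\chi$ outside $\cT$.

\begin{lem}\label{lem:height}
Under \eqref{boot}, the following estimates hold for every bounded function $\varphi$:
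\begin{gather}
\|h_\ell\|_\infty+\|h_\ell\|_{H^1}\le C\sqrt\cG,\qquad\|\p_sh_\ell\|_\infty\le C,\label{h1}\\
\sup_{s\in[0,1]}\int_{-2\delta}^{2\delta}|\psi_\eps-\sigma\chi^\ell|\,dy+\|(1-\zeta)(\psi_\eps-\sigma\chi)\|_{W^{1,1}(\Om)}\le C\ell,\label{h2}\\
\int\varphi^2e_\eps\le C\big(\|\varphi\|_{2,\infty}^2+\ell\|\varphi\|_\infty^2\big),\label{h3}\\
\int_\cT|y-h_\ell|\,e_\eps\le C\ell.\label{h4}
\end{gather}
\end{lem}
\begin{proof}
In $\cT$ we have $|\no_\eps-\hat\no|^2e_\eps\le C\fe$ by \eqref{coerc}. Moreover $\bY\cdot\no_\eps\ge c_0-C|\no_\eps-\hat\no|^2$, and $\p_s$ is orthogonal to $\hat\no$. Therefore
\begin{equation}\label{ptw}
c_0e_\eps\le\p_y\psi_\eps+C\fe,\qquad|\p_s\psi_\eps|\le C\sqrt{e_\eps\fe}\qquad\text{in }\cT.
\end{equation}
Let $g(s)=\int(\fe+|\psi_\eps-\sigma\chi||y|)\,dy$, so that $\|g\|_1\le C\cG$. Since $0\le\psi_\eps\le\sigma$, integration of \eqref{ptw} in $y$ gives
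\begin{equation}\label{slice}
\int e_\eps\,dy\le C(1+g),\qquad\int(\p_y\psi_\eps)^-\,dy\le Cg,\qquad\int|\p_s\psi_\eps|\,dy\le C(\sqrt g+g).
\end{equation}
The first bound implies \eqref{h3}, because $e_\eps\le C\fe$ outside $\cT$. Next,
\[
|h|\le C\int|\psi_\eps-\sigma\chi|\,dy\le C\sqrt g,\qquad|\p_sh|\le C(\sqrt g+g).
\]
By Young's inequality for convolutions,
\[
\|\p_sh_\ell\|_2\le C\big(\sqrt\cG+\ell^{-1/2}\cG\big),\qquad\|\p_sh_\ell\|_\infty\le C\big(\ell^{-1/2}\sqrt\cG+\ell^{-1}\cG\big).
\]
This proves \eqref{h1}.

The second term in \eqref{h2} only involves the region $d\ge c_0$, and so it is bounded by $C\cG$. For the first term fix $s\in[0,1]$. Given a small constant $g_0>0$, there is $s'$ with $|s-s'|\le C\ell/g_0$ and $g(s')\le g_0$, such that $\psi_\eps(s',\cdot)$ is absolutely continuous and \eqref{slice} holds at $s'$. We fix $g_0$ so small that $\psi_\eps(s',y_0)=\sigma/2$ for some $y_0$, and that the negative variation of $\psi_\eps(s',\cdot)$ is at most $\sigma/4$. Then $\psi_\eps(s',y)\ge\sigma/4$ for $y>y_0$, and $\psi_\eps(s',y)\le3\sigma/4$ for $y<y_0$. Since $f''(\pm1)>0$, it follows that $|\psi_\eps-\sigma1_{y>y_0}|\le Cf(c)\le C\eps e_\eps$ on this slice. Thus
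\[
\int|\psi_\eps(s',y)-\sigma1_{y>y_0}|\,dy\le C\eps.
\]
By \eqref{slice}, the integral of $|\p_s\psi_\eps|$ over a strip of width $C\ell$ in $s$ is at most $C(\sqrt{\ell\cG}+\cG)\le C\ell$. Hence
\[
\int|\psi_\eps(s'',y)-\sigma1_{y>y_0}|\,dy\le C\ell\qquad\text{whenever }|s''-s|\le\ell .
\]
In particular $|h_\ell(s)-\int_0^{y_0}\zeta|\le C\ell$. For small $\ell_0$, \eqref{h1} forces $|y_0|<\delta$. So $|h_\ell(s)-y_0|\le C\ell$, and \eqref{h2} follows.

Finally, an integration by parts gives
\[
\int\zeta|y-h_\ell|\,\p_y\psi_\eps\,dy=-\int\p_y\big(\zeta|y-h_\ell|\big)(\psi_\eps-\sigma\chi^\ell)\,dy\le C\ell .
\]
Together with \eqref{ptw}, and with $e_\eps\le C\fe$ for $|y|\ge\delta$, this proves \eqref{h4}.
\end{proof}

We record some consequences. First,
\begin{equation}\label{L1err}
\int e_\eps\le C,\qquad\|\psi_\eps-\sigma\chi\|_{L^1(\Om)}+\|\psi_\eps-\sigma\chi\|_{L^1(\p\Om)}\le C\sqrt\ell .
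\end{equation}
Next, \eqref{h2} and $W^{1,1}\hookrightarrow L^2$ give
\begin{equation}\label{mis}
\int|\psi_\eps-\sigma\chi^\ell|\,|\varphi_1||\varphi_2|\le C\ell\,\|\varphi_1\|_*\|\varphi_2\|_* .
\end{equation}
For $\Phi\in H^1(\Om)$ and $\we\in\cV$ we have $\int\Phi\,\we\cdot\nabla\psi_\eps=-\int\psi_\eps\,\we\cdot\nabla\Phi$. Replacing $\psi_\eps$ by $\sigma\chi^\ell$ and using \eqref{mis}, we obtain
\begin{equation}\label{flux}
\Big|\int\Phi\,\we\cdot\nabla\psi_\eps-\sigma\int_{\Gamma^\ell}\Phi\,\we\cdot\no^\ell\Big|\le C\ell\,\|\nabla\Phi\|_*\|\nabla\we\|_2 .
\end{equation}

\subsection{The Transport Field}

The field $\bB_0=\zeta\,\p_t\gamma\,\bY$ is tangent to the wall, and $(\p_t+\bB_0\cdot\nabla)y=0$ for $|y|\le\delta$. We modify it so that it does not stretch the layer in the normal direction. In case (C) we also make it preserve the mass. The latter idea is related to the divergence-free transport fields of \cite{KL}.

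\begin{lem}\label{lem:B}
For almost every $t\in I'$ there are a Lipschitz field $\bB$, tangent to $\p\Om$, and a function $R\ge\Lambda d$ with $\int R^2e_\eps\le C\Lambda^2\ell$, such that, with $D_t=\p_t+\bB\cdot\nabla$,
\begin{gather}
|\bB|+|\nabla\bB|\le C\Lambda,\qquad|\xi\cdot D_t\xi|\le C\Lambda(d^2+\ell),\label{B1}\\
|\bB-\bB_0|+|\xi\cdot(\xi\cdot\nabla)\bB|+|D_t\xi+(\nabla\bB)^T\xi|\le CR.\label{B2}
\end{gather}
Here $((\nabla\bB)^T\xi)_i=\xi\cdot\p_i\bB$. In case (C) we have in addition $\int\bB\cdot\nabla\psi_\eps=0$.
\end{lem}
\begin{proof}
Let $\beta(s)$ be the value of $\hat\no\cdot(\hat\no\cdot\nabla)\bB_0$ at $y=0$. It is linear in $\p_t\gamma$ and $\p_s\p_t\gamma$, with coefficients that depend smoothly on $(s,\gamma,\p_s\gamma)$. So $\|\beta\|_{H^1}\le C\Lambda$. Put
\[
\phi(s,y)=y\,(\varrho_{|y|}*\beta)(s),\qquad R_1(s,y)=\int_{s-|y|}^{s+|y|}|\p_s\beta|\,ds'.
\]
Differentiating $\phi$ shows that $|\p_y\phi-\beta|+|\p_s\phi|\le CR_1$. Moreover,
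\begin{equation}\label{R1}
R_1\le C\Lambda|y|^{1/2},\qquad R_1\le2|y|\,M(\p_s\beta)(s),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. We define
\[
\bB=\zeta\,(\p_t\gamma-\phi+a)\,\bY,\qquad R=R_11_\cT+\Lambda(d+\sqrt\ell).
\]
In case (N) we take $a=0$. In case (C) we choose $a=a(t)$ such that $\int\bB\cdot\nabla\psi_\eps=0$. To see that this is possible, let $\mathbf A$ be a Lipschitz field tangent to $\p\Om$. An integration by parts and \eqref{L1err} give
\[
\int\mathbf A\cdot\nabla\psi_\eps=\sigma\int_{\Gamma_t}\mathbf A\cdot\no+O\big(\sqrt\ell\,\|\nabla\mathbf A\|_\infty\big).
\]
For $\mathbf A=\zeta\bY$ the right-hand side is at least $c_0$. For $\mathbf A=\zeta(\p_t\gamma-\phi)\bY$ it is $O(\Lambda\sqrt\ell)$, because $\int_{\Gamma_t}V=0$ in case (C). Hence $a$ exists and $|a|\le C\Lambda\sqrt\ell$.

We next estimate $R_1$. Where $|y|\ge2\|h_\ell\|_\infty$, we have $R_1^2\le C\Lambda^2|y-h_\ell|$, and we use \eqref{h4}. On the rest of $\cT$ we have $R_1\le C\min\{\sqrt\ell\,M(\p_s\beta),\Lambda\}$. There we use \eqref{h3} and the boundedness of $M$ on $L^2$. Together with \eqref{coerc} and \eqref{L1err}, this gives $\int R^2e_\eps\le C\Lambda^2\ell$.

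The bounds for $|\bB|$, $|\nabla\bB|$ and $|\bB-\bB_0|$ are clear. The other bounds are trivial where $d\ge c_0$, so let $|y|\le\delta$. Differentiating $(\p_t+\bB_0\cdot\nabla)y=0$ and normalizing, we get
\[
(\p_t+\bB_0\cdot\nabla)\hat\no+(\nabla\bB_0)^T\hat\no=\big(\hat\no\cdot(\hat\no\cdot\nabla)\bB_0\big)\hat\no=\beta\hat\no+O(\Lambda d).
\]
Furthermore $\nabla\phi=\beta\nabla y+O(R_1)$ and $(\bY\cdot\hat\no)\nabla y=\hat\no$. Hence
\[
\big(\nabla(\bB-\bB_0)\big)^T\hat\no=-\beta\hat\no+O(R).
\]
These two formulas give \eqref{B2} with $\hat\no$ in place of $\xi$.

Now $\xi=\hat\no+(1-\eta)(\cos\theta\,\tilde\bN-\hat\no)$ and $|D_ty|\le C\Lambda(d+\sqrt\ell)$. So $|D_t\eta|\le C\Lambda d(d+\sqrt\ell)$, and \eqref{B2} follows for $\xi$. Finally, $|\xi|^2=1+(1-\eta)F$ with $|F|\le C$ and $|D_tF|\le C\Lambda$. This gives the second bound in \eqref{B1}.
\end{proof}

\subsection{The Approximate Velocity}

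Define $\Xi(\cdot,t)\colon\overline\Om\to\overline\Om$ by $(s,y)\mapsto(s,y-\zeta(y)h_\ell(s))$ in $\cT$, and as the identity elsewhere. By \eqref{h1} this map is uniformly bi-Lipschitz. It maps $\p\Om$ onto itself and $\Gamma^\ell$ onto $\Gamma_t$, and $\chi^\ell=\chi\circ\Xi$. In Cartesian coordinates,
\begin{equation}\label{Xi}
|D\Xi-I|\le C(|h_\ell|+|\p_sh_\ell|),\quad|\det D\Xi-1|\le C|h_\ell|,\quad|\p_t\Xi|\le C(|\p_th_\ell|+\Lambda|h_\ell|).
\end{equation}
Since $\Xi$ preserves $s$, composition with $\Xi$ is bounded in all the norms of \eqref{regv}. Using \eqref{h1} and \eqref{Xi}, we find
\begin{equation}\label{comp}
\big\||D\Xi-I|\,g\big\|_2\le C\sqrt\cG\,\|g\|_{\infty,2},\qquad\|g\circ\Xi^{\pm1}-g\|_2\le C\sqrt\cG\,\|\nabla g\|_2 .
\end{equation}

Let $\hat\ve=\ve_0\circ\Xi$, and let $\mathbf z$ solve the Stokes problem
\[
-\Delta\mathbf z+\nabla q=0,\qquad\Div\mathbf z=\Div\hat\ve,\qquad\mathbf z|_{\p\Om}=0.
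\]
We compare $\ve_\eps$ with
\[
\ve_A=\hat\ve-\mathbf z\in\cV,
\]
and we write $\we=\ve_\eps-\ve_A$ and $\mathbf b=\bB-\ve_A$.

\begin{lem}\label{lem:vA}
For almost every $t\in I'$,
\begin{gather}
\|\ve_A\|_{W^{1,4}}\le C,\qquad\|\ve_A-\ve_0\|_2+\|\nabla\ve_A-(\nabla\ve_0)\circ\Xi\|_2\le C\sqrt\cG,\label{A1}\\
\|\nabla(\ve_A-\ve_0)\|_2\le C\ell^{1/4},\label{A2}\\
\int|\mathbf b\cdot\xi+k+\lambda_0|^2e_\eps\le C\Lambda^2\ell.\label{A3}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{regv} and \eqref{comp} we have $\|\nabla\hat\ve\|_4\le C$ and $\|\nabla\hat\ve-(\nabla\ve_0)\circ\Xi\|_2\le C\sqrt\cG$. Since $\Div\ve_0=0$, the $L^q$-estimates for the Stokes system \cite[Section IV.6]{Ga} give
\begin{equation}\label{z}
\|\mathbf z\|_{H^1}\le C\sqrt\cG,\qquad\|\mathbf z\|_\infty\le C\|\mathbf z\|_{W^{1,4}}\le C.
\end{equation}
This proves \eqref{A1}.

For \eqref{A2} let $\bar h=\|h_\ell\|_\infty$ and consider $|(\nabla\ve_0)\circ\Xi-\nabla\ve_0|^2$. Its integral over $\{|y|\le2\bar h\}$ is at most $C\bar h\|\nabla\ve_0\|_{2,\infty}^2$. Elsewhere, the coordinate segment from $x$ to $\Xi(x)$ stays in one phase and in $\{\rho\ge c_0\bar h\}$. So the remaining integral is at most $C\bar h\sum_\pm\int_{\Om^\pm}\rho|\nabla^2\ve_0|^2$. Since $\bar h\le C\sqrt\ell$, we obtain \eqref{A2}.

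For \eqref{A3} it suffices to consider $|y|\le\delta$, by \eqref{coerc}. Equation \eqref{L3} says that $(\bB_0-\ve_0)\cdot\xi+k+\lambda_0=0$ at $y=0$. The function $\bB_0\cdot\xi+k$ is Lipschitz in $y$, with constant $C\Lambda$. By \eqref{regv},
\[
|\hat\ve(s,y)-\ve_0(s,0)|=|\ve_0(s,y-h_\ell)-\ve_0(s,0)|\le C|y-h_\ell|^{1/2}.
\]
Therefore $|\mathbf b\cdot\xi+k+\lambda_0|^2\le C(R^2+|y-h_\ell|+|\mathbf z|^2)$. We conclude with Lemma~\ref{lem:B}, \eqref{h4}, \eqref{h3} and \eqref{z}.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

The dissipation of the phase field enters through
\[
\sD=\frac{\mu_\eps}{\sqrt\eps}-\sqrt\eps\,\mathbf b\cdot\nabla c .
\]
With this notation, \eqref{NSAC3} becomes
\begin{equation}\label{transport}
\p_tc+\bB\cdot\nabla c=-\frac{\sD}{\sqrt\eps}-\we\cdot\nabla c,\qquad\p_t\psi_\eps+\bB\cdot\nabla\psi_\eps=-\frac{\psi'}{\sqrt\eps}\sD-\we\cdot\nabla\psi_\eps .
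\end{equation}
We will often use that $\eps|\nabla c|^2$, $(\psi')^2/\eps$ and $|\nabla\psi_\eps|$ are bounded by $2e_\eps$.

\subsection{The Error in the Velocity}

\begin{lem}\label{lem:ht}
For almost every $t\in I'$ we have $\|\p_th_\ell\|_2\le C\big(\|\sD\|_2+\|\nabla\we\|_2+\Lambda\sqrt\ell\big)$.
\end{lem}
\begin{proof}
Let $\phi\in L^2(0,1)$ with $\|\phi\|_2=1$, and put $\Phi=\phi_\ell(s)\zeta(y)/|\det DX|$. Differentiating the definition of $h$ gives
\[
\int_0^1\phi\,\p_th_\ell\,ds=\int_0^1\phi_\ell\,\p_th\,ds=-\frac1\sigma\int\Phi\,\big(\p_t\psi_\eps+\p_t\gamma\,\bY\cdot\nabla\psi_\eps\big).
\]
Since $\|\phi_\ell\|_\infty^2\le C/\ell$, estimate \eqref{h3} yields $\int\Phi^2e_\eps\le C$. In $\cT$ we have $|\p_t\gamma\,\bY-\bB|\le CR$. So, by \eqref{transport}, the right-hand side is at most
\[
C\big(\|\sD\|_2+\Lambda\sqrt\ell\big)+C\Big|\int\Phi\,\we\cdot\nabla\psi_\eps\Big|.
\]
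We have $\|\nabla\Phi\|_*\le C/\ell$, and the slope of $\Gamma^\ell$ is bounded. Hence \eqref{flux} bounds the last integral by $C\|\nabla\we\|_2$.
\end{proof}

The next proposition shows that $\ve_A$ solves the momentum equation, with the viscosity $\nu(c_\eps)$ and with a diffuse capillary force, up to an admissible error. It also contains the time regularity of $\ve_A$ needed to use $\we$ as a test function.

\begin{prop}\label{prop:vel}
We have $\ve_A\in H^1(I';L^2)$. For almost every $t\in I'$, the quantity
\[
\mathcal R=\int(\p_t\ve_A+\ve_\eps\cdot\nabla\ve_A)\cdot\we+2\nu(c)D\ve_A:D\we+k\,\we\cdot\nabla\psi_\eps
\]
satisfies
\[
|\mathcal R|\le C\sqrt\ell\,\|\nabla\we\|_2+C\big(\|\sD\|_2+\|\nabla\we\|_2+\Lambda\sqrt\ell\big)\|\we\|_2 .
\]
\end{prop}
\begin{proof}
Let $\we^*=\we\circ\Xi^{-1}\in H^1_0(\Om)^2$. We write $A\approx A'$ if $|A-A'|$ obeys the asserted bound. We compare $\mathcal R$ term by term with \eqref{weakL} for $\bphi=\we^*$. By \eqref{comp} we have $\|\we^*-\we\|_2\le C\sqrt\ell\|\nabla\we\|_2$.

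\emph{Step 1: The time derivative.} For $\bphi\in L^2(\Om)^2$ let $\mathbf a\in\cV$ and $\pi$ solve $-\Delta\mathbf a+\nabla\pi=\bphi$, and put $S\bphi=\bphi-\nabla\pi$. By the regularity theory for the Stokes system, $S$ is bounded on $L^2$ and on $H^1$. The equation for $\mathbf z$ gives
\[
\int\mathbf z\cdot\bphi=-\int\pi\Div\hat\ve=\int\hat\ve\cdot\nabla\pi .
\]
Also $\int\ve_0\cdot\nabla\pi=0$. Hence
\[
\int(\ve_A-\ve_0)\cdot\bphi=\int(\hat\ve-\ve_0)\cdot S\bphi .
\]
We have $h_\ell\in H^1(I';C^1([0,1]))$. Therefore
\[
\p_t\hat\ve=(\p_t\ve_0)\circ\Xi+\big((\nabla\ve_0)\circ\Xi\big)\p_t\Xi\in L^2(I';L^2),
\]
and so $\ve_A\in H^1(I';L^2)$. After a change of variables we obtain
\[
\int\p_t(\ve_A-\ve_0)\cdot\we=\int\p_t\ve_0\cdot\Big((S\we)\circ\Xi^{-1}\det D\Xi^{-1}-S\we\Big)+\int\big((\nabla\ve_0)\circ\Xi\big)\p_t\Xi\cdot S\we .
\]
By \eqref{Xi} and \eqref{comp}, the first integral is at most $C\sqrt\ell\|\nabla\we\|_2$. The second is at most
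\[
C\|\nabla\ve_0\|_{\infty,2}\big(\|\p_th_\ell\|_2+\Lambda\sqrt\ell\big)\|\we\|_2 .
\]
By Lemma~\ref{lem:ht} we conclude that $\int\p_t\ve_A\cdot\we\approx\int\p_t\ve_0\cdot\we\approx\int\p_t\ve_0\cdot\we^*$.

\emph{Step 2: The convective term.} We have
\[
\int(\ve_\eps\cdot\nabla\ve_A-\ve_0\cdot\nabla\ve_0)\cdot\we=\int(\we\cdot\nabla\ve_A)\cdot\we-\int(\ve_A\otimes\ve_A-\ve_0\otimes\ve_0):\nabla\we .
\]
By \eqref{A1} and Ladyzhenskaya's inequality this is bounded by $C(\|\we\|_2+\sqrt\ell)\|\nabla\we\|_2$. Hence $\int(\ve_\eps\cdot\nabla\ve_A)\cdot\we\approx\int(\ve_0\cdot\nabla\ve_0)\cdot\we^*$.

\emph{Step 3: The viscous term.} Since $f''(\pm1)>0$, we have $|c\mp1|^2\le C|\psi(c)-\psi(\pm1)|$. Thus
\[
|\nu(c)-\nu_0\circ\Xi|^2\le C|\psi_\eps-\sigma\chi^\ell|.
\]
Now \eqref{mis} and \eqref{regv} give
\[
\big\|(\nu(c)-\nu_0\circ\Xi)\,(\nabla\ve_0)\circ\Xi\big\|_2^2\le C\ell\,\|\nabla\ve_0\|_*^2\le C\ell .
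\]
We combine this with \eqref{A1} and $\Div\we=0$ to obtain
\[
\int2\nu(c)D\ve_A:D\we\approx\int(\Sigma_0\circ\Xi):\nabla\we\approx\int(\Sigma_0\circ\Xi):(\nabla\we\,D\Xi^{-1})\det D\Xi=\int\Sigma_0:\nabla\we^*.
\]
In the second step we used \eqref{comp} and $\|\Sigma_0\|_{\infty,2}\le C$.

\emph{Step 4: The capillary term.} By \eqref{flux} and \eqref{xi},
\[
\int k\,\we\cdot\nabla\psi_\eps\approx\sigma\int_{\Gamma^\ell}k\,\we\cdot\no^\ell .
\]
Parametrize $\Gamma^\ell$ and $\Gamma_t$ by $s$. Then $\we(s,h_\ell)=\we^*(s,0)$ and $k(s,h_\ell)=-\kappa+O(|h_\ell|)$. The normals, multiplied by the length elements, differ by $O(|h_\ell|+|\p_sh_\ell|)$. The resulting error is at most $C\|h_\ell\|_{H^1}\|\we\|_{2,\infty}$. Hence
\[
\int k\,\we\cdot\nabla\psi_\eps\approx-\sigma\int_{\Gamma_t}\kappa\,\no\cdot\we^*.
\]

Adding the four steps and using \eqref{weakL}, we obtain $\mathcal R\approx0$.
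\end{proof}

\subsection{The Relative Energy Inequality}\label{sec:relen}

Let $\cF=\frac12\|\we\|_2^2+\cG$. By \eqref{coerc} and \eqref{A1},
\begin{equation}\label{equiv}
\cF\simeq\cE_\eps\qquad\text{on }I',
\end{equation}
with constants that do not depend on $\ell$.

\begin{prop}\label{prop:rel}
Under \eqref{boot}, the function $\cF$ is absolutely continuous on $I'$, and
\[
\frac d{dt}\cF+c_0\big(\|\nabla\we\|_2^2+\|\sD\|_2^2\big)\le C\Lambda^2(\ell+\cF).
\]
\end{prop}
\begin{proof}
\emph{Step 1: An identity.} Since $\xi\cdot\bN=\cos\theta$, we have
\[
\int\fe=\int e_\eps-\cos\theta\int_{\p\Om}\psi_\eps+\int k\,\psi_\eps,\qquad\p_t\xi\cdot\bN=0 .
\]
We use \eqref{chain} and test \eqref{NSAC1} with $\we$. This gives
\begin{align}
\frac d{dt}\Big(\frac12\|\we\|_2^2+\int\fe\Big)+\int2\nu(c)|D\we|^2&=\int(\mu_\eps+k\psi')(\p_tc+\we\cdot\nabla c)\notag\\
&\quad-\int\p_t\xi\cdot\nabla\psi_\eps-\mathcal R.\label{id1}
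\end{align}
Let $T_\eps=e_\eps I-\eps\nabla c\otimes\nabla c$. Then $\Div T_\eps=(\mu_\eps+\lambda_\eps\psi')\nabla c$. By Lemma~\ref{lem:B}, $\lambda_\eps\int\bB\cdot\nabla\psi_\eps=0$ in both cases. Using \eqref{NSAC5} and $\bB\cdot\bN=0$, we obtain
\[
\int\mu_\eps\,\bB\cdot\nabla c+T_\eps:\nabla\bB=-\cos\theta\int_{\p\Om}\bB\cdot\nabla\psi_\eps .
\]
The tensor $B_i\xi_j-\xi_iB_j$ is antisymmetric, and $\psi_\eps\in H^2$. Therefore
\[
\int\nabla\psi_\eps\cdot\big(k\bB+(\xi\cdot\nabla)\bB-(\Div\bB)\xi-(\bB\cdot\nabla)\xi\big)=\cos\theta\int_{\p\Om}\bB\cdot\nabla\psi_\eps .
\]
We add the last two identities to \eqref{id1}. The boundary terms cancel. By \eqref{transport}, the right-hand side of \eqref{id1} equals
\begin{equation}\label{id2}
-\int\sD\,\frac{\mu_\eps+k\psi'}{\sqrt\eps}+\int Q-\mathcal R,
\end{equation}
where
\[
Q=T_\eps:\nabla\bB+\nabla\psi_\eps\cdot\big((\xi\cdot\nabla)\bB-(\Div\bB)\xi-D_t\xi\big).
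\]

\emph{Step 2: The dissipative term.} In case (C) we have
\[
\int\sD\,\frac{\psi'}{\sqrt\eps}=\frac1\eps\int\mu_\eps\psi'-\int\bB\cdot\nabla\psi_\eps+\int\ve_A\cdot\nabla\psi_\eps=0 .
\]
So in both cases we may replace $k$ by $k+\lambda_0$ in the first term of \eqref{id2}. That term then equals $-\int\sD(\sD+\mathsf S)$, where
\begin{align*}
\mathsf S&=\sqrt\eps\,\mathbf b\cdot\nabla c+(k+\lambda_0)\frac{\psi'}{\sqrt\eps}\\
&=\sqrt\eps|\nabla c|\big(\mathbf b\cdot\xi+k+\lambda_0+\mathbf b\cdot(\no_\eps-\xi)\big)+(k+\lambda_0)\Big(\frac{\psi'}{\sqrt\eps}-\sqrt\eps|\nabla c|\Big).
\end{align*}
By \eqref{A3} and \eqref{coerc} we have $\|\mathsf S\|_2^2\le C\Lambda^2\ell$. Hence the first term of \eqref{id2} is at most $-\frac12\|\sD\|_2^2+C\Lambda^2\ell$.

\emph{Step 3: The geometric term.} With $\mathbf m=\no_\eps-\xi$, we can rearrange $Q$ as in \cite{FLS}:
\begin{align*}
Q&=\fe\Div\bB-\big(\eps|\nabla c|^2-|\nabla\psi_\eps|\big)\,\no_\eps\cdot(\no_\eps\cdot\nabla)\bB\\
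&\quad-|\nabla\psi_\eps|\Big(\mathbf m\cdot(\mathbf m\cdot\nabla)\bB+\mathbf m\cdot\big(D_t\xi+(\nabla\bB)^T\xi\big)+\xi\cdot D_t\xi\Big).
\end{align*}
Here $\big|\eps|\nabla c|^2-|\nabla\psi_\eps|\big|\le2\sqrt{e_\eps\fe}$. By Lemma~\ref{lem:B}, $|\no_\eps\cdot(\no_\eps\cdot\nabla)\bB|\le C(R+\Lambda|\mathbf m|)$. Using Lemma~\ref{lem:B} again, together with \eqref{coerc}, we find
\[
|Q|\le C\big(\Lambda\fe+R^2e_\eps+\Lambda\ell\,e_\eps\big),\qquad\text{and so}\qquad\int|Q|\le C\Lambda^2\ell .
\]

\emph{Step 4: The bulk term.} We have $(\p_t+\bB_0\cdot\nabla)\vartheta=0$ in $\Om$, $\vartheta=0$ on $\Gamma_t$, and $\bB_0\cdot\bN=0$. Hence
\[
\frac d{dt}\int(\sigma\chi-\psi_\eps)\vartheta=\int(\sigma\chi-\psi_\eps)\vartheta\Div\bB_0-\int\vartheta\,(\p_t\psi_\eps+\bB_0\cdot\nabla\psi_\eps).
\]
We insert \eqref{transport} and use $|\bB-\bB_0|\le CR$ and $\int\vartheta^2e_\eps\le C\ell$. For the term containing $\we$ we apply \eqref{flux} with $\Phi=\vartheta$, noting that $|\vartheta|\le C\sqrt\ell$ on $\Gamma^\ell$. Thus the right-hand side is at most
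\[
C\Lambda\ell+C\sqrt\ell\,\big(\|\sD\|_2+\|\nabla\we\|_2\big).
\]

Finally, Korn's inequality gives $\int2\nu(c)|D\we|^2\ge c_0\|\nabla\we\|_2^2$. The assertion follows from Steps 1--4, Proposition~\ref{prop:vel} and Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $C_1\ge1$ be a constant such that $\cG\le C_1\cE_\eps$ always holds, and $\cF\le C_1\cE_\eps$ holds under \eqref{boot}. Let $C_2$ be the constant $C$ of Proposition~\ref{prop:rel}. Divide each interval $I$ into finitely many subintervals $[t_0,t_1]$ with
\[
C_2\int_{t_0}^{t_1}\Lambda^2\,dt\le\frac18 .
\]
This subdivision depends only on the strong solution and on the coefficients of the system.

On such a subinterval put $\ell=8C_1(\cE_\eps(t_0)+\eps)$, and suppose that $\ell\le\ell_0$. Then $\cG(t_0)\le\ell/8$. Let $I'=[t_0,t_*]$ be the largest subinterval of $[t_0,t_1]$ on which $\cG\le\ell$. Proposition~\ref{prop:rel} and Gronwall's inequality give
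\[
\cG(t)\le\cF(t)\le e^{1/8}\Big(\cF(t_0)+\frac\ell8\Big)\le\frac\ell2\qquad\text{for }t\in I'.
\]
Since $\cG$ is continuous, we conclude that $t_*=t_1$. By \eqref{equiv} and Proposition~\ref{prop:rel},
\[
\sup_{t_0\le t\le t_1}\cE_\eps(t)+\int_{t_0}^{t_1}\|\nabla\we\|_2^2\,dt\le C\big(\cE_\eps(t_0)+\eps\big).
\]

We apply this successively on the finitely many subintervals. If $\eps_0$ is small enough, then $\ell\le C\omega_\eps\le\ell_0$ at every step. This proves \eqref{main1}. Estimate \eqref{main2} follows from \eqref{main1} and \eqref{L1err}. Estimate \eqref{main3} follows from the bound for $\nabla\we$ and \eqref{A2}. \qed

\appendix
\section{Existence of Strong Solutions}

We prove Theorem~\ref{thm:ex} by Schauder's fixed point theorem. The fixed point is found in a class of low spatial regularity. The regularity at the contact points is then supplied by Proposition~\ref{prop:reg}.

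Write $\Gamma_0=\Gamma[\gamma_0]$ in an adapted chart. Then \eqref{L3} takes the form
\begin{equation}\label{graph}
\p_t\gamma=\mathsf a\,\p_s^2\gamma+G,\qquad G=\mathsf b_0+\mathsf b_1\lambda_0+\mathsf b_2\cdot\ve\big(X(s,\gamma)\big).
\end{equation}
The coefficients $\mathsf a>0$ and $\mathsf b_j$ are smooth functions of $(s,\gamma,\p_s\gamma)$. In case (C), $\lambda_0$ is the total turning angle of the arc divided by its length. By \eqref{neumann} the turning angle is a smooth function of $\gamma(0)$ and $\gamma(1)$. Hence $|\frac d{dt}\lambda_0|\le C\|\p_t\gamma\|_{H^1}$ for $\gamma$ near $\gamma_0$ in $H^2$.

By \eqref{compat}, Proposition~\ref{prop:reg} and Lemma~\ref{lem:mixed}, the field $\ve_{0,0}$ is bounded and its trace on $\Gamma_0$ lies in $H^1$. So the right-hand side of \eqref{graph} at $t=0$ defines a function $K_0\in H^1(0,1)$.

For $M>0$ and $0<T\le1$, let $\mathcal K$ be the set of all $\gamma$ that satisfy \eqref{neumann}, $\gamma(0)=\gamma_0$, $\p_t\gamma(0)=K_0$, and
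\[
\|\p_t\gamma\|_{\mathbb E}:=\|\p_t\gamma\|_{L^2(0,T;H^2)}+\|\p_t\gamma\|_{L^\infty(0,T;H^1)}+\|\p_t^2\gamma\|_{L^2(0,T;L^2)}\le M .
\]
This set is convex and closed in $C([0,T];H^2)$. It is nonempty for large $M$, uniformly in $T$: let $\p_t\gamma$ solve the heat equation with Neumann conditions and initial value $K_0$. We have $\|\gamma(t)-\gamma_0\|_{H^2}\le M\sqrt T$. We take $T$ so small that $\gamma(t)$ stays in a fixed small $H^2$-ball around $\gamma_0$. Constants that depend on $M$ are denoted by $C_M$. No constant depends on $T$.

\subsection{Transformation to a Fixed Interface}

Let $\zeta_*\in C_0^\infty(-3\delta,3\delta)$ with $\zeta_*(0)=1$ and $|\zeta_*'|\le1/(2\delta)$. Define $\Theta_\gamma\colon\overline\Om\to\overline\Om$ by $(s,r)\mapsto(s,r+\zeta_*(r)\gamma(s))$ in the chart, and as the identity elsewhere. It maps $\Gamma[0]$ onto $\Gamma[\gamma]$. The Piola transform is
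\[
\cP U=(J_\gamma U)\circ\Theta_\gamma^{-1},\qquad J_\gamma=\frac{D\Theta_\gamma}{\det D\Theta_\gamma}.
\]
The matrix $J_\gamma$ is a smooth function of $(x,\gamma(s),\p_s\gamma(s))$. Moreover,
\begin{equation}\label{mult}
\|\phi(s)U\|_2\le C\|\phi\|_{L^2(0,1)}\|U\|_{H^1},
\end{equation}
where the left-hand side is taken over the chart. So $J_\gamma$ is a multiplier on $H^1$ that depends smoothly on $\gamma\in H^2(0,1)$, and $\cP$ is an isomorphism of $\cV$.

If $\ve=\cP U$, then locally the stream function of $\ve$ is that of $U$ composed with $\Theta_\gamma^{-1}$. Hence
\begin{equation}\label{dtv}
\p_t\ve=\cP\p_tU-\nabla^\perp(\mathbf Z\times\ve),\qquad\mathbf Z=\mathbf Z[\p_t\gamma]=(\p_t\Theta_\gamma)\circ\Theta_\gamma^{-1}.
\end{equation}
Here $\nabla^\perp=(-\p_2,\p_1)$ and $\mathbf Z\times\ve=Z_1v_2-Z_2v_1$. For a given $\gamma\in\mathcal K$, the momentum equation becomes
\begin{equation}\label{fluid}
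\mathfrak m(\p_tU,\Phi)+\mathfrak c(\p_t\gamma;U,\Phi)+\mathfrak b(U,U,\Phi)+\mathfrak a(U,\Phi)=\mathfrak l(\Phi)\qquad\text{for all }\Phi\in\cV,
\end{equation}
where
\begin{gather*}
\mathfrak m(U,\Phi)=\int\cP U\cdot\cP\Phi,\qquad\mathfrak a(U,\Phi)=\int2\nu_0D\cP U:D\cP\Phi,\qquad\mathfrak l(\Phi)=\sigma\int_{\Gamma[\gamma]}\kappa\,\no\cdot\cP\Phi,\\
\mathfrak b(U,U',\Phi)=\int(\cP U\cdot\nabla\cP U')\cdot\cP\Phi,\qquad\mathfrak c(K;U,\Phi)=\int(\mathbf Z[K]\times\cP U)\operatorname{curl}\cP\Phi .
\end{gather*}
The forms $\mathfrak m$ and $\mathfrak a$ are bounded and coercive with respect to the norms of $L^2$ and $\cV$, respectively. We have $\mathfrak b(U,\Phi,\Phi)=0$ and, by \eqref{mult},
\begin{gather*}
|\mathfrak l(\Phi)|\le C\|\Phi\|_\cV,\qquad|\mathfrak b(U,U',\Phi)|\le C\|U\|_4\|U'\|_\cV\|\Phi\|_4,\\
|\mathfrak c(K;U,\Phi)|\le C\min\big\{\|K\|_2\|U\|_\cV,\ \|K\|_\infty\|U\|_2\big\}\|\Phi\|_\cV .
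\end{gather*}
After the substitution $x=\Theta_\gamma(x')$, the viscosity no longer depends on $\gamma$. So all five forms depend smoothly on $\gamma\in H^2(0,1)$. Their derivatives in a direction $K'$ obey the same upper bounds, multiplied by $C\|K'\|_{H^2}$.

\subsection{The Fixed Point}

\emph{Step 1: The fluid.} Let $U_0=\cP^{-1}\ve_{0,0}$, where $\cP$ is taken at $\gamma_0$. We solve \eqref{fluid} by a Galerkin scheme whose spaces all contain $U_0$. Write $\dot U=\p_tU$. At $t=0$, \eqref{compat} gives
\[
\mathfrak m(\dot U,\Phi)=-\int\big(\mathbf g_0+\ve_{0,0}\cdot\nabla\ve_{0,0}-\nabla^\perp(\mathbf Z[K_0]\times\ve_{0,0})\big)\cdot\cP\Phi .
\]
The bracket lies in $L^2$. Hence $\|\dot U(0)\|_2\le C$.

We differentiate \eqref{fluid} in time and choose $\Phi=\dot U$. Put $\Lambda_1=1+\|\p_t\gamma\|_{H^2}+\|\p_t^2\gamma\|_2$. The bounds above, together with the inequalities of Ladyzhenskaya and Young, give
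\[
\frac d{dt}\mathfrak m(\dot U,\dot U)+c_0\|\dot U\|_\cV^2\le C_M\big(\Lambda_1+\|U\|_\cV^2\big)\|\dot U\|_2^2+C_M\Lambda_1^2\big(1+\|U\|_\cV^4\big).
\]
As long as $\|U\|_\cV\le\|U_0\|_\cV+1$, Gronwall's inequality yields
\begin{equation}\label{Ut}
\|\dot U\|_{L^\infty(0,T;L^2)}+\|\dot U\|_{L^2(0,T;\cV)}\le C_M .
\end{equation}
In turn this implies $\|U-U_0\|_\cV\le C_M\sqrt T$. So for small $T$ both bounds hold on $[0,T]$. In the limit we obtain a solution $U$ of \eqref{fluid} that satisfies \eqref{Ut}. It is unique, by the usual two-dimensional energy estimate for $\ve=\cP U$.

\emph{Step 2: The interface.} We evaluate $\mathsf a$ and $G$ at $\gamma$ and $\ve=\cP U$, noting that $\ve(X(s,\gamma))=(J_\gamma U)(X(s,0))$. Let $\tilde\gamma$ solve the linear problem
\[
\p_t\tilde\gamma=\mathsf a\,\p_s^2\tilde\gamma+G,\qquad\tilde\gamma(0)=\gamma_0,
\]
with the boundary conditions \eqref{neumann}. By interpolation, the definition of $\mathcal K$ and \eqref{Ut},
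\[
\|\p_s\p_t\gamma\|_{L^2(0,T;L^\infty)}+\|\dot U\|_{L^2(0,T;L^2(\Gamma[0]))}\le C_MT^{1/4}.
\]
Consequently,
\[
\|\p_t\mathsf a\|_{L^2(0,T;L^\infty)}+\|\p_tG\|_{L^2(0,T;L^2)}\le C_MT^{1/4}.
\]
The function $K=\p_t\tilde\gamma$ solves
\[
\p_tK-\mathsf a\,\p_s^2K=\p_t\mathsf a\,\p_s^2\tilde\gamma+\p_tG,\qquad K(0)=K_0,
\]
with Neumann conditions. We test this equation with $K-\p_s^2K$, which is justified by a Galerkin scheme with cosines. Using $\|\tilde\gamma\|_{L^\infty(0,T;H^2)}\le C+\|K\|_{\mathbb E}$, we get
\[
\|K\|_{\mathbb E}\le C\|K_0\|_{H^1}+C_MT^{1/4}\big(1+\|K\|_{\mathbb E}\big),
\]
where $C$ does not depend on $M$. We first choose $M$ large and then $T$ small. Then $\tilde\gamma\in\mathcal K$.

\emph{Step 3: Compactness and continuity.} The function $\p_s^2\tilde\gamma=(K-G)/\mathsf a$ is bounded in $L^\infty(0,T;H^{1/2})$. Also $\tilde\gamma$ is bounded in $C^{1/2}([0,T];H^2)$. So the map $\gamma\mapsto\tilde\gamma$ has relatively compact image in $C([0,T];H^2)$.

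Suppose that $\gamma_j\to\gamma$ in this space, with $\gamma_j\in\mathcal K$. Then $\p_t\gamma_j\to\p_t\gamma$ in $C([0,T];L^2)$, by compactness. Along a subsequence, $U_j$ converges weakly in $H^1(0,T;\cV)$ and strongly in $C([0,T];L^4)$. We can therefore pass to the limit in \eqref{fluid} and in the linear problem of Step 2. Both problems have unique solutions, so the map is continuous.

By Schauder's theorem there is a fixed point $\gamma\in\mathcal K$.

\subsection{Regularity of the Fixed Point}

Let $\ve_0=\cP U$. By \eqref{dtv}, \eqref{mult} and \eqref{Ut} we have $\ve_0\in L^\infty(0,T;\cV)$ and $\p_t\ve_0\in L^\infty(0,T;L^2)$. For almost every $t$, the field $\ve_0$ solves \eqref{stat} with
\[
\mathbf g=-\p_t\ve_0-\Div(\ve_0\otimes\ve_0),\qquad\mathbf q=\sigma\kappa\no\in H^{1/2}.
\]
All bounds below are uniform in $t$.

These data lie in $W^{-1,4}(\Om)$. So Meyers' perturbation argument \cite{Me} gives $\ve_0\in W^{1,q}(\Om)$ for some $q>2$. Indeed, the projection onto $\{D\bphi:\bphi\in\cV\}$ has norm $1$ in $L^2$. It is bounded in $L^4$, by the $L^q$-theory of the Stokes system. By interpolation its norm in $L^q$ is close to $1$ for $q$ close to $2$. One then writes $\nu_0=\max\nu^\pm-(\max\nu^\pm-\nu_0)$ and uses a Neumann series.

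Thus $\ve_0$ is bounded and continuous, and $\mathbf g\in L^2$. Since $\p_t\gamma\in H^1$, equation \eqref{graph} shows that $\gamma$ is bounded in $C^2$. In particular $\mathbf q\in L^\infty$. Proposition~\ref{prop:reg} now provides the pressure $p_0$ and the bound \eqref{weighted}. By Lemma~\ref{lem:mixed}, the trace of $\ve_0$ on $\Gamma_t$ is bounded in $H^1$. Using \eqref{graph} once more, we obtain $\gamma\in L^\infty(0,T;H^3)$. Hence $(\ve_0,p_0,\Gamma)$ is a strong solution on $[0,T]$. This proves Theorem~\ref{thm:ex}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AF} H.~Abels and M.~Fei. Sharp interface limit for a Navier--Stokes/Allen--Cahn system with different viscosities. \emph{SIAM J. Math. Anal.} 55 (2023). arXiv:2201.09343.
\bibitem{AFLM} H.~Abels, M.~Fei, Y.~Liu and M.~Moser. Higher order convergence for the sharp interface limit of 3D Navier--Stokes/Allen--Cahn systems. arXiv:2606.30532.
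\bibitem{AFeM} H.~Abels, M.~Fei and M.~Moser. Sharp interface limit for a Navier--Stokes/Allen--Cahn system in the case of a vanishing mobility. arXiv:2304.12096.
\bibitem{AFiM} H.~Abels, J.~Fischer and M.~Moser. Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system. \emph{Arch. Ration. Mech. Anal.} 248 (2024). arXiv:2311.02997.
\bibitem{ALe} H.~Abels and D.~Lengeler. On sharp interface limits for diffuse interface models for two-phase flows. \emph{Interfaces Free Bound.} 16 (2014).
\bibitem{AL} H.~Abels and Y.~Liu. Sharp interface limit for a Stokes/Allen--Cahn system. \emph{Arch. Ration. Mech. Anal.} 229 (2018).
\bibitem{AMo} H.~Abels and M.~Moser. Convergence of the Allen--Cahn equation with a nonlinear Robin boundary condition to mean curvature flow with contact angle close to $90^\circ$. \emph{SIAM J. Math. Anal.} 54 (2022).
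\bibitem{AMu} H.~Abels and H.~Mumtaz. Sharp interface limit for a mass-conserving Navier--Stokes/Allen--Cahn system with different viscosities. arXiv:2604.11597.
\bibitem{BB} M.~Brassel and E.~Bretin. A modified phase field approximation for mean curvature flow with conservation of the volume. \emph{Math. Methods Appl. Sci.} 34 (2011).
\bibitem{Br} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{EFV} L.~Escauriaza, E.~B.~Fabes and G.~Verchota. On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries. \emph{Proc. Amer. Math. Soc.} 115 (1992).
\bibitem{FH} J.~Fischer and S.~Hensel. Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.} 236 (2020).
\bibitem{FLS} J.~Fischer, T.~Laux and T.~M.~Simon. Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies. \emph{SIAM J. Math. Anal.} 52 (2020).
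\bibitem{Ga} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}. 2nd edition, Springer, 2011.
\bibitem{HL} S.~Hensel and Y.~Liu. The sharp interface limit of a Navier--Stokes/Allen--Cahn system with constant mobility: convergence rates by a relative energy approach. arXiv:2201.09423.
\bibitem{HMa} S.~Hensel and A.~Marveggio. Weak-strong uniqueness for the Navier--Stokes equation for two fluids with ninety degree contact angle and same viscosities. \emph{J. Math. Fluid Mech.} 24 (2022).
\bibitem{HMo} S.~Hensel and M.~Moser. Convergence rates for the Allen--Cahn equation with boundary contact energy: the non-perturbative regime. \emph{Calc. Var. Partial Differential Equations} 61 (2022).
\bibitem{HS} C.~Huh and L.~E.~Scriven. Hydrodynamic model of steady movement of a solid/liquid/fluid contact line. \emph{J. Colloid Interface Sci.} 35 (1971).
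\bibitem{J} D.~Jacqmin. Contact-line dynamics of a diffuse fluid interface. \emph{J. Fluid Mech.} 402 (2000).
\bibitem{Ko} V.~A.~Kondrat'ev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).
\bibitem{KL} M.~Kroemer and T.~Laux. Quantitative convergence of the nonlocal Allen--Cahn equation to volume-preserving mean curvature flow. Preprint, 2023.
\bibitem{LS} C.~Liu and J.~Shen. A phase field model for the mixture of two incompressible fluids and its approximation by a Fourier-spectral method. \emph{Phys. D} 179 (2003).
\bibitem{LT} Y.~Liu and Y.~Tonegawa. The sharp interface limit of the two-dimensional Navier--Stokes/Allen--Cahn system as a Brakke flow. arXiv:2611.04631.
\bibitem{Me} N.~G.~Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
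\bibitem{PS} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.
\bibitem{Sa} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998).
\bibitem{Se} P.~Seppecher. Moving contact lines in the Cahn--Hilliard theory. \emph{Internat. J. Engrg. Sci.} 34 (1996).
\bibitem{W} M.~L.~Williams. Stress singularities resulting from various boundary conditions in angular corners of plates in extension. \emph{J. Appl. Mech.} 19 (1952).
\bibitem{YZF} P.~Yue, C.~Zhou and J.~J.~Feng. Sharp-interface limit of the Cahn--Hilliard model for moving contact lines. \emph{J. Fluid Mech.} 645 (2010).
\end{thebibliography}
\end{document}
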